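\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\oU}{\mathscr U}
\newcommand{\oV}{\mathscr V}
\newcommand{\oW}{\mathscr W}
\newcommand{\ga}{\mathfrak a}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wrt}{\,\mathrm d}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
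\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Trilinear embedding: the sharp range]{The sharp ellipticity range in the trilinear embedding for divergence-form operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J15; Secondary 42B25, 47D06}

\begin{abstract}
We show that the $L^p\times L^q\times L^r$ embedding of Carbonaro, Dragi\v{c}evi\'c, Kova\v{c} and \v{S}kreb holds on every open set $\Omega\subseteq\R^d$ as soon as the three coefficient matrices are $p$-elliptic, $q$-elliptic and $r$-elliptic, respectively. This answers a question of those authors under weaker hypotheses than they proposed, and it is new even for $\Omega=\R^d$. The bound is dimension-free and explicit up to an absolute constant. It extends to infinite exponents and to any number of factors. Conversely, if $d\geq3$ and one of the three ellipticity constants is negative, then the embedding fails on some open subset, whatever the other two matrices are. The embedding is deduced from an inequality on level sets that holds for all elliptic matrices.
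\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Throughout, $\Omega$ is a nonempty open subset of $\R^d$ on which no regularity is imposed. A measurable function $A:\Omega\to\C^{d\times d}$ is \emph{elliptic}, written $A\in\cA(\Omega)$, if for some $\lambda,\Lambda>0$ and almost every $x\in\Omega$,
\begin{equation}\label{eq:ell}
\Re\sk{A(x)\xi}{\xi}\geq\lambda|\xi|^2,\qquad |A(x)\xi|\leq\Lambda|\xi|,\qquad\forall\xi\in\C^d.
\end{equation}
The best constants are denoted by $\lambda(A)$ and $\Lambda(A)$. We put $\lambda(A_1,\dots,A_N)=\min_j\lambda(A_j)$ and $\Lambda(A_1,\dots,A_N)=\max_j\Lambda(A_j)$.

\subsection{The $p$-ellipticity condition}
For $p\in(1,\infty]$ let
\[
\cI_p\xi=\xi+(1-2/p)\bar\xi,\qquad
\Delta_p(A)=\operatorname*{ess\,inf}_{x\in\Omega}\,\min_{|\xi|=1}\Re\sk{A(x)\xi}{\cI_p\xi}.
\]
Multiplying $\xi$ by unimodular numbers, one sees that $\Delta_p(A)$ is a continuous nonincreasing function of $|1-2/p|$. In particular, $\Delta_p(A)\leq\Delta_2(A)=\lambda(A)$. For finite $p$, the matrix $A\in\cA(\Omega)$ is \emph{$p$-elliptic}, written $A\in\cA_p(\Omega)$, if $\Delta_p(A)>0$. The notion is due to Carbonaro and Dragi\v{c}evi\'c \cite{CD1} and, independently, to Dindo\v{s} and Pipher \cite{DP}. Its non-strict version goes back to Cialdea and Maz'ya \cite{CM}.

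Real elliptic matrices are $p$-elliptic for every finite $p$, and $\Delta_\infty(A)<0$ precisely when $A$ is not real. We therefore let $\cA_\infty(\Omega)$ be the class of real elliptic matrices, and agree that $\Delta_p(A)^{1/p}=1$ when $p=\infty$.

\subsection{Operators in divergence form}
As form domains we admit
\begin{enumerate}[(a)]
\item $\oU=H^1_0(\Omega)$ (Dirichlet conditions);
\item $\oU=H^1(\Omega)$ (Neumann conditions);
\item the closure $\oU$ in $H^1(\Omega)$ of $C_c^\infty(\R^d\setminus\Gamma)|_\Omega$, with $\Gamma\subseteq\partial\Omega$ closed (mixed conditions).
\end{enumerate}
Type (a) is the case $\Gamma=\partial\Omega$ of type (c). The operator $L_A=L_{A,\oU}$ on $L^2(\Omega)$ is the one associated with the form $\int_\Omega\sk{A\nabla u}{\nabla v}$ on $\oU$, and $T_t^{A,\oU}=\exp(-tL_A)$; see \cite{O}.

We call several form domains \emph{compatible} if each is of type (a) or (b), or if each is of type (c), with possibly different sets $\Gamma$. Equal spaces are always compatible. This restriction was introduced for bilinear embeddings by Poggio \cite{P}; it is Assumption BE in \cite{MP}. Section~\ref{s:bc} shows that it cannot be omitted even for real matrices. In particular it has to be understood in the theorem of \cite{CDKS} recalled next, whose proof is written for equal spaces.

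\subsection{Trilinear embedding}
Let $1/p+1/q+1/r=1$. We study the inequality
\begin{equation}\label{eq:emb}
\int_0^\infty\!\!\int_\Omega|\nabla T_t^{A,\oU}f|\,|\nabla T_t^{B,\oV}g|\,|T_t^{C,\oW}h|\wrt x\wrt t\leq K\|f\|_p\|g\|_q\|h\|_r
\end{equation}
for $f\in L^p\cap L^2$, $g\in L^q\cap L^2$ and $h\in L^r\cap L^2$. For $p,q,r\in(1,\infty)$, Carbonaro, Dragi\v{c}evi\'c, Kova\v{c} and \v{S}kreb \cite[Theorem 1.1]{CDKS} proved it, with $K$ independent of $d$, when all three matrices are $\max\{p,q,r\}$-elliptic. For $\Omega=\R^d$ they needed only
\begin{equation}\label{eq:star}
A\in\cA_p\cap\cA_{1+p/q},\qquad B\in\cA_q\cap\cA_{1+q/p},\qquad C\in\cA_r.\tag{$\star$}
\end{equation}
In \cite[Remark 1.4]{CDKS} they raised the question whether \eqref{eq:star} suffices on every open set, and suggested that it might be optimal.

The bilinear embedding of \cite{CD1,CD2} has since been extended to operators with lower-order terms; see \cite{P,MP}. Morelato and Poggio \cite[Section 1]{MP} describe an improvement of the trilinear theorem on open sets as the long-term aim of an approximation scheme from Poggio's thesis. We have not seen that thesis, and we know of no published improvement.

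Our main result shows that \eqref{eq:star} does suffice, and that the exponents $1+p/q$ and $1+q/p$ can be removed from it.

\begin{theorem}\label{t:main}
Let $\Omega\subseteq\R^d$ be open, let $\oU,\oV,\oW$ be compatible, and let $p,q,r\in(1,\infty]$ satisfy $1/p+1/q+1/r=1$. If
\begin{equation}\label{eq:hyp}
A\in\cA_p(\Omega),\qquad B\in\cA_q(\Omega),\qquad C\in\cA_r(\Omega),
\end{equation}
then \eqref{eq:emb} holds with
\begin{equation}\label{eq:K}
K=c\,\frac{\Lambda(A,B,C)^2}{\lambda(A,B)^2}\cdot\frac1{\Delta_p(A)^{1/p}\Delta_q(B)^{1/q}\Delta_r(C)^{1/r}},
\end{equation}
where $c$ is an absolute constant.
\end{theorem}

\begin{remark}
On general open sets, \eqref{eq:hyp} is strictly weaker than the hypothesis of \cite{CDKS} unless $p=q=r=3$. Taking $p\geq q$, it is strictly weaker than \eqref{eq:star} whenever $p>q(q-1)$, since then $1+p/q>\max\{q,q'\}$. This includes all triples with $q\leq2$.

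For instance, let $(p,q,r)=(6,2,3)$. In \cite{CDKS} the matrix $B$ has to be $6$-elliptic in general and $4$-elliptic on $\R^d$. In Theorem~\ref{t:main} it is an arbitrary complex elliptic matrix.
\end{remark}

\subsection{Sharpness}
Write $\bA=(A,B,C)$. With the exponents fixed, let $K(\bA,\Omega)\in[0,\infty]$ be the best constant in \eqref{eq:emb} for $\oU=\oV=\oW=H^1(\Omega)$. One might expect two good matrices to make up for a slightly bad third one. On general open sets they never do.

\begin{theorem}\label{t:nec}
Let $d\geq3$, let $\Omega_0\subseteq\R^d$ be open, let $A,B,C\in\cA(\Omega_0)$, and let $p,q,r$ be as in Theorem~\ref{t:main}. If
\begin{equation}\label{eq:neg}
\min\{\Delta_p(A),\Delta_q(B),\Delta_r(C)\}<0,
\end{equation}
then $K(\bA,\Omega)=\infty$ for some open set $\Omega\subseteq\Omega_0$.
\end{theorem}

\begin{corollary}
Let $d\geq3$ and let $p,q,r$ be finite. Consider the set of all $\bA\in\cA(\Omega_0)^3$ such that $K(\bA,\Omega)<\infty$ for every open $\Omega\subseteq\Omega_0$. Its interior in the $L^\infty$ norm is exactly $\cA_p(\Omega_0)\times\cA_q(\Omega_0)\times\cA_r(\Omega_0)$.
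\end{corollary}

\begin{proof}
The product is open, and by Theorem~\ref{t:main} it lies in the set. If, say, $\Delta_p(A)\leq0$, then for small $\e>0$ the matrix $A-\e I$ is elliptic and $\Delta_p(A-\e I)\leq-\e(1-|1-2/p|)<0$. By Theorem~\ref{t:nec}, $\bA$ is not an interior point.
\end{proof}

We do not decide what happens for an individual triple on the boundary of this product, and we make no necessity claim for $d\leq2$. The rate at which \eqref{eq:K} blows up when all three matrices approach the boundary is, however, correct.

\begin{proposition}\label{p:rate}
Let $p,q,r$ be finite and different from $2$. For small $\e\geq0$ let $A,B,C$ be the matrices of the form $e^{i\phi}I$, $0<\phi<\pi/2$, with $\Delta_p(A)=\Delta_q(B)=\Delta_r(C)=\e$. Then $\sup_dK(\bA,\R^d)$ is comparable to $1/\e$, with constants depending only on $p,q,r$. For $\e=0$ it is infinite.
\end{proposition}

\subsection{Motivation. Energy versus convexity}
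The proof in \cite{CDKS} makes the three-variable Bellman function of Kova\v{c} and \v{S}kreb \cite{KS} convex with respect to $\bA$, and then approximates it by convex functions with bounded second derivatives. The first step requires \eqref{eq:star}, and the second requires $\max\{p,q,r\}$-ellipticity. We avoid both steps by separating the interaction of the semigroups from their $L^p$ theory.

For $A\in\cA(\Omega)$, $f\in L^2(\Omega)$ and $u(x,t)=T_t^{A,\oU}f(x)$, define the \emph{$p$-energy}
\[
\cN_{A,p}(f)=\Big(\frac{\|f\|_p^p}{\Lambda(A)}+\iint_{\{u\neq0\}}|u|^{p-2}|\nabla u|^2\Big)^{1/p},\qquad
\cN_{A,\infty}(f)=\|u\|_{L^\infty(\Omega\times(0,\infty))}.
\]
Here and below, $\iint$ denotes integration over $\Omega\times(0,\infty)$ or the indicated subset of it. The energy is homogeneous of degree one in $f$. It controls the embedding for \emph{all} elliptic matrices.

\begin{theorem}\label{t:multi}
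Let $N\geq2$ and let $p_1,\dots,p_N\in(1,\infty]$ satisfy $\sum_j1/p_j=1$. Let $A_j\in\cA(\Omega)$, let $\oU_1,\dots,\oU_N$ be compatible, and put $u_j=T_t^{A_j,\oU_j}f_j$, where $f_j\in L^2(\Omega)$ and $\cN_{A_j,p_j}(f_j)<\infty$. Then
\[
\iint|\nabla u_1|\,|\nabla u_2|\prod_{j=3}^N|u_j|\leq c_N\,\frac{\Lambda(A_1,\dots,A_N)^2}{\lambda(A_1,A_2)^2}\prod_{j=1}^N\cN_{A_j,p_j}(f_j),
\]
with $c_N$ depending only on $N$. If $A_j\in\cA_{p_j}(\Omega)$ and $f_j\in L^{p_j}\cap L^2$ for every $j$, then the energies are finite and their product is at most $3\prod_j\Delta_{p_j}(A_j)^{-1/p_j}\|f_j\|_{p_j}$.
\end{theorem}

Theorem~\ref{t:main} is the case $N=3$. The case $N=2$ gives another proof of the bilinear embedding of \cite{CD1,CD2}.

Several ingredients have a history. The heat-flow formalism is that of \cite{CD1,CD2}. The energy bound under $p$-ellipticity is essentially known \cite{CM,DP,E}. The weight in Proposition~\ref{p:weight} occurs in the Hessians of the Bellman functions of \cite{NT,KS}. Obtaining an $L^p$ inequality by integrating dilates of a simpler special function is Burkholder's integration method \cite{Os}, and inserting powers of a majorant before applying the Cauchy--Schwarz inequality is classical in Littlewood--Paley theory \cite{S}. Exponential horns were studied by Davies and Simon \cite{DS} and by Kunstmann \cite{Ku}, whose examples are used in \cite{CD2} to show that $p$-ellipticity is sharp for maximal regularity. To prove Theorem~\ref{t:nec} we attach to such a horn a reservoir, in which the other two solutions stay almost constant for a long time.

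\subsection{An application to paraproducts}
Unlike \eqref{eq:star}, condition \eqref{eq:hyp} is invariant under permutations of the pairs $(A,p)$, $(B,q)$, $(C,r)$. It therefore passes unchanged to the paraproducts of \cite{CDKS}.

\begin{corollary}
Assume \eqref{eq:hyp}, with $p,q,r$ finite and $\oU=\oV=\oW$. Then for $f,g,h$ as in \eqref{eq:emb},
\[
\int_0^\infty\Big|\int_\Omega(L_AT_t^Af)(T_t^Bg)(T_t^Ch)\wrt x\Big|\wrt t\leq K'\|f\|_p\|g\|_q\|h\|_r,
\]
where $K'$ depends only on $\Lambda(A,B,C)$, $\Delta_p(A)$, $\Delta_q(B)$ and $\Delta_r(C)$.
\end{corollary}

\begin{proof}
Suppose that $u$ lies in the domain of $L_A$ in both $L^2$ and $L^p$, that $v\in\oU\cap L^q$, and that $w\in\oU\cap L^r$. By \cite[Lemma 8.4]{CDKS},
\[
\Big|\int_\Omega L_Au\cdot vw\Big|\leq2\Lambda(A)\int_\Omega|\nabla u|\big(|\nabla v||w|+|\nabla w||v|\big).
\]
This applies to $T_t^Af$, $T_t^Bg$, $T_t^Ch$, because the semigroup of an $s$-elliptic matrix is analytic and contractive on $L^s$ \cite[Lemma 17]{CD2}. Now use Theorem~\ref{t:main} for $(A,B,C)$ and for $(A,C,B)$.
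\end{proof}

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{s:prelim} contains the heat-flow identity.
\item Section~\ref{s:power} bounds the energy by means of power functions.
\item Section~\ref{s:bell} proves the level-set inequality and a weighted gradient estimate.
\item Section~\ref{s:proof} proves Theorems~\ref{t:main} and \ref{t:multi}.
\item Section~\ref{s:nec} proves Theorem~\ref{t:nec}.
\item Section~\ref{s:ex} proves Proposition~\ref{p:rate} and discusses incompatible boundary conditions.
\end{itemize}

\section{More notation and preliminaries}\label{s:prelim}

We write $\xi\cdot\eta=\sum_j\xi_j\eta_j$ and $\sk\xi\eta=\xi\cdot\bar\eta$. Smoothness of functions on $\C^n$ is meant in the real sense. In Sections~\ref{s:prelim}--\ref{s:proof}, the letter $c$ denotes absolute constants. If $\Phi:\C\to\C$ is smooth with bounded derivative and $u\in H^1(\Omega)$, then the chain rule, applied to each partial derivative, gives
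\begin{equation}\label{eq:chain}
|\nabla[\Phi(u)]|\leq\|D\Phi(u)\|\,|\nabla u|.
\end{equation}
This is why the dimension never enters.

For $f\in L^2(\Omega)$, the function $u(t)=T_t^{A,\oU}f$ belongs to $C([0,\infty);L^2)\cap C^1((0,\infty);L^2)$ and solves $u'=-L_Au$. Differentiating $\|u\|_2^2$ shows that $\iint|\nabla u|^2<\infty$.

The first lemma is a version of \cite[Lemma 19]{CD2}. It is the only place where compatibility is used.

\begin{lemma}\label{l:inv}
Let $\oU,\oW$ be compatible. Let $\Phi:\C^2\to\C$ be smooth with bounded first derivatives, and suppose that $\Phi(0,\cdot)=0$. Then $\Phi(u,w)\in\oU$ for all $u\in\oU$ and $w\in\oW$.
\end{lemma}

\begin{proof}
The chain rule gives $\Phi(u,w)\in H^1(\Omega)$, which settles the case $\oU=H^1(\Omega)$. If $\oU=H^1_0(\Omega)$, approximate $u$ in $H^1$ by $u_n\in C_c^\infty(\Omega)$ and put $w_n=w$. Otherwise both spaces are of type (c), and we approximate $u,w$ by smooth functions $u_n,w_n$ as in their definition. In either case $\Phi(u_n,w_n)\in\oU$, since this function vanishes wherever $u_n$ does. The sequence is bounded in $H^1(\Omega)$ and tends to $\Phi(u,w)$ in $L^2(\Omega)$. As $\oU$ is weakly closed, the claim follows.
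\end{proof}

\begin{lemma}\label{l:flow}
Let $A,C\in\cA(\Omega)$, let $\oU,\oW$ be compatible, and put $u=T_t^{A,\oU}f$, $w=T_t^{C,\oW}h$ with $f,h\in L^2(\Omega)$. Let $\beta:\C^2\to[0,\infty)$ be smooth with bounded second derivatives. Suppose that $\beta(0,0)=0$ and that $\beta(z_1,z_2)$ depends only on $|z_1|$ and $|z_2|$. Set $\beta_j=2\partial_{\bar z_j}\beta$ and
\[
H_\beta=\Re\sk{A\nabla u}{\nabla[\beta_1(u,w)]}+\Re\sk{C\nabla w}{\nabla[\beta_2(u,w)]}.
\]
Then $H_\beta\in L^1(\Omega\times(0,\infty))$ and, for every $T>0$,
\[
\int_\Omega\beta(u(T),w(T))+\int_0^T\!\!\int_\Omega H_\beta=\int_\Omega\beta(f,h).
\]
\end{lemma}

\begin{proof}
The function $H_\beta$ is integrable because it is bounded by a multiple of $|\nabla u|^2+|\nabla w|^2$. By symmetry, $\beta_1(0,\cdot)=0$ and $\beta_2(\cdot,0)=0$. By Taylor's formula, the functional $(u,w)\mapsto\int_\Omega\beta(u,w)$ is finite and of class $C^1$ on $L^2\times L^2$. Hence for $t>0$,
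\[
-\frac{\mathrm d}{\mathrm dt}\int_\Omega\beta(u,w)=\Re\int_\Omega\Big(L_Au\;\overline{\beta_1(u,w)}+L_Cw\;\overline{\beta_2(u,w)}\Big).
\]
Lemma~\ref{l:inv} gives $\beta_1(u,w)\in\oU$ and $\beta_2(u,w)\in\oW$, so the right-hand side equals $\int_\Omega H_\beta$. Integrate in $t$.
\end{proof}

\section{Power functions}\label{s:power}

The $p$-ellipticity condition enters the proof of the embedding only through the following statement about a single semigroup.

\begin{proposition}\label{p:energy}
Let $p\in(1,\infty]$, $A\in\cA_p(\Omega)$ and $f\in(L^p\cap L^2)(\Omega)$. Then
\[
\cN_{A,p}(f)\leq3^{1/p}\Delta_p(A)^{-1/p}\|f\|_p.
\]
\end{proposition}

\begin{proof}
Let $p<\infty$. Choose $\theta_n\in C_c^\infty(0,\infty)$ with $0\leq\theta_n\leq1$ and $\theta_n=1$ on $[1/n,n]$. Define
\[
\rho_n(s)=\exp\Big((p-2)\int_1^s\theta_n(\tau)\frac{\mathrm d\tau}\tau\Big),\qquad F_n(z)=\int_0^{|z|}\rho_n(s)\,s\wrt s.
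\]
The number $\rho_n(s)$ lies between $1$ and $s^{p-2}$, and equals $s^{p-2}$ on $[1/n,n]$. Thus $0\leq F_n(z)\leq|z|^2+|z|^p$ and $F_n(z)\to|z|^p/p$. Since $\rho_n$ is constant near $0$ and near $\infty$, Lemma~\ref{l:flow} applies to $\beta(z_1,z_2)=F_n(z_1)$, for which $\beta_1=\rho_n(|z_1|)z_1$ and $\beta_2=0$.

On $\{u=0\}$ we have $H_\beta\geq0$. On $\{u\neq0\}$ put $\xi=\bar u\nabla u/|u|$, so that $\nabla|u|=\Re\xi$. Evaluating $\rho_n$ and $\theta_n$ at $|u|$, we get
\begin{align*}
H_\beta&=\rho_n\Re\sk{A\xi}{\xi+(p-2)\theta_n\Re\xi}\\
&=\rho_n\Big((1-\theta_n)\Re\sk{A\xi}\xi+\frac p2\,\theta_n\Re\sk{A\xi}{\cI_p\xi}\Big)
\geq\frac p2\Delta_p(A)\,\theta_n\rho_n|\nabla u|^2.
\end{align*}
Let $n\to\infty$ in the identity of Lemma~\ref{l:flow}, using Fatou's lemma on the left and dominated convergence on the right. This gives
\begin{equation}\label{eq:diss}
\|u(T)\|_p^p+\frac{p^2}2\Delta_p(A)\iint_{\{u\neq0,\ t<T\}}|u|^{p-2}|\nabla u|^2\leq\|f\|_p^p.
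\end{equation}
The claim follows, because $2/p^2\leq2$ and $\Delta_p(A)\leq\Lambda(A)$.

If $A$ is real and $f\in L^\infty\cap L^2$, then \eqref{eq:diss} holds for every finite $p\geq2$. Letting $p\to\infty$ gives $\|u(T)\|_\infty\leq\|f\|_\infty$.
\end{proof}

\section{The Bellman function}\label{s:bell}

In this section $A,C,f,h,u,w$ are as in Lemma~\ref{l:flow}; in particular, the matrices are merely elliptic. Put $\lambda=\lambda(A)$, $\Lambda=\Lambda(A,C)$ and $\kappa=\Lambda/\lambda\geq1$.

Fix smooth radial functions $\phi:\C\to[0,\infty)$ and $\eta:\C\to[0,1]$ with
\[
\phi(z)=\begin{cases}|z|^2,&|z|\leq1,\\0,&|z|\geq2,\end{cases}
\qquad
\eta(z)=\begin{cases}0,&|z|\leq1/2,\\1,&|z|\geq1.\end{cases}
\]
We use the function
\[
\beta(z_1,z_2)=\phi(z_1)\,\eta(z_2)^2.
\]
It satisfies the hypotheses of Lemma~\ref{l:flow}. It is not convex, but its lack of convexity is confined to two annuli.

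\begin{proposition}\label{p:level}
We have
\[
\iint_{\{|u|\leq1\leq|w|\}}|\nabla u|^2\leq c\kappa^2\Big(\frac{|\{|h|>1/2\}|}{\Lambda(C)}+\iint_{\{1<|u|<2\}}|\nabla u|^2+\iint_{\{1/2<|w|<1\}}|\nabla w|^2\Big).
\]
\end{proposition}

\begin{proof}
Let $\phi_1=2\partial_{\bar z}\phi$ and $\eta_1=2\partial_{\bar z}\eta$. Then $H_\beta=H_1+H_2+H_3$, where
\begin{align*}
H_1&=\eta(w)^2\Re\sk{A\nabla u}{\nabla[\phi_1(u)]},\\
H_2&=2\phi(u)\Re\sk{C\nabla w}{\nabla[(\eta\eta_1)(w)]},\\
H_3&=2\eta(w)\Re\Big(\sk{A\nabla u}{\phi_1(u)\nabla[\eta(w)]}+\sk{C\nabla w}{\eta_1(w)\nabla[\phi(u)]}\Big).
\end{align*}
Write $E=\{1<|u|<2\}$ and $F=\{1/2<|w|<1\}$. Since $\phi_1(z)=2z$ for $|z|\leq1$, we obtain from \eqref{eq:chain} that
\begin{align*}
H_1&\geq2\lambda\,\eta(w)^2|\nabla u|^2\one_{\{|u|\leq1\}}-c\Lambda|\nabla u|^2\one_E,\\
|H_2|&\leq c\Lambda|\nabla w|^2\one_F,\\
|H_3|&\leq c\Lambda\,\eta(w)|\nabla u||\nabla w|\one_{\{|u|<2\}}\one_F
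\leq\lambda\,\eta(w)^2|\nabla u|^2\one_{\{|u|<2\}}+c\frac{\Lambda^2}\lambda|\nabla w|^2\one_F.
\end{align*}
Therefore
\[
H_\beta\geq\lambda|\nabla u|^2\one_{\{|u|\leq1\leq|w|\}}-c\frac{\Lambda^2}\lambda\big(|\nabla u|^2\one_E+|\nabla w|^2\one_F\big).
\]
On the other hand, $\beta\geq0$, so Lemma~\ref{l:flow} gives $\iint H_\beta\leq\int_\Omega\beta(f,h)\leq c|\{|h|>1/2\}|$. Divide by $\lambda$ and use $1/\lambda\leq\kappa^2/\Lambda(C)$.
\end{proof}

When this is integrated over all levels, the error terms become energies.

\begin{proposition}\label{p:weight}
Let $2<p\leq\infty$ and $1<r<\infty$, with no relation between them. If $\cN_{A,p}(f)\leq1$ and $\cN_{C,r}(h)\leq1/2$, then
\[
\iint|\nabla u|^2|w|^{r(1-2/p)}\leq c\kappa^2.
\]
\end{proposition}

\begin{proof}
Let $p<\infty$, and put $U=|u|^p$, $W=|w|^r$ and $\theta=1-2/p$. For $s>0$, Proposition~\ref{p:level} applied to $s^{-1/p}f$ and $s^{-1/r}h$ gives
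\begin{equation}\label{eq:s}
s^{\theta-1}\iint_{\{U\leq s\leq W\}}|\nabla u|^2\leq c\kappa^2\Big(s^{\theta-1}\iint_{\{s<U\}}|\nabla u|^2+R(s)\Big),
\end{equation}
where
\[
R(s)=\frac{|\{2^r|h|^r>s\}|}{\Lambda(C)}+s^{-2/r}\iint_{\{W<s<2^rW\}}|\nabla w|^2.
\]
Where $w\neq0$ we have $\int_W^{2^rW}s^{-2/r}\wrt s\leq2^r|w|^{r-2}$. By Tonelli's theorem,
\[
\int_0^\infty R(s)\wrt s\leq2^r\cN_{C,r}(h)^r\leq1.
\]
Multiply \eqref{eq:s} by $\theta$ and integrate over $s\in(0,\infty)$. The result is
\[
\iint(W^\theta-U^\theta)_+|\nabla u|^2\leq c\kappa^2\Big(\iint U^\theta|\nabla u|^2+1\Big).
\]
Since $W^\theta\leq(W^\theta-U^\theta)_++U^\theta$ and $\iint U^\theta|\nabla u|^2\leq\cN_{A,p}(f)^p\leq1$, the claim follows.

If $p=\infty$, then $|u|\leq1$. Proposition~\ref{p:level} applied to $f$ and $s^{-1/r}h$ now reads $\iint_{\{s\leq W\}}|\nabla u|^2\leq c\kappa^2R(s)$, and we integrate in $s$ again.
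\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:multi}}\label{s:proof}

It suffices to prove Theorem~\ref{t:multi}. Its last assertion follows from Proposition~\ref{p:energy}. For the main inequality, put $\kappa=\Lambda(A_1,\dots,A_N)/\lambda(A_1,A_2)$. We may assume that no $f_j$ is zero and, by homogeneity, that $\cN_{A_j,p_j}(f_j)=1/2$ for every $j$. Define
\[
Z=\max\{|u_j|^{p_j}\,;\ p_j<\infty\}.
\]
We claim that
\begin{equation}\label{eq:Z}
\iint_{\{Z>0\}}|\nabla u_i|^2Z^{1-2/p_i}\leq cN\kappa^2,\qquad i=1,2.
\end{equation}

Suppose first that $p_i\leq2$. Then $Z^{1-2/p_i}\leq|u_i|^{p_i-2}$ on $\{u_i\neq0\}$, while $\nabla u_i=0$ almost everywhere on $\{u_i=0\}$. So the integral is at most $\cN_{A_i,p_i}(f_i)^{p_i}\leq1$.

If $p_i>2$, then
\[
Z^{1-2/p_i}\leq\sum_{j:\,p_j<\infty}|u_j|^{p_j(1-2/p_i)},
\]
and Proposition~\ref{p:weight} applies to each pair $(u_i,u_j)$. This proves \eqref{eq:Z}.

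At least one exponent is finite, so the integrand in Theorem~\ref{t:multi} vanishes almost everywhere on $\{Z=0\}$. On $\{Z>0\}$ we have $|u_j|\leq Z^{1/p_j}$ for all $j$, including those with $p_j=\infty$. Hence
\[
|\nabla u_1||\nabla u_2|\prod_{j=3}^N|u_j|\leq\big(|\nabla u_1|Z^{1/2-1/p_1}\big)\big(|\nabla u_2|Z^{1/2-1/p_2}\big).
\]
By \eqref{eq:Z} and the Cauchy--Schwarz inequality, the integral is at most $cN\kappa^2$. Undoing the normalization gives the theorem with $c_N=cN2^N$.\qed

\section{Proof of Theorem \ref{t:nec}}\label{s:nec}

We first treat constant matrices. Thin domains reduce the embedding to a weighted inequality on an interval, which we disprove. Freezing the coefficients then gives the general case. In this section the constants implied by $\lesssim$ may depend on the matrices.

\subsection{From resolvents to semigroups}\label{s:res}
We recall some standard facts on sectorial forms \cite[Chapter 1]{O}. Let $X$ be an $L^2$ space, $\sD$ a closed densely defined operator from $X$ to $X^d$, and $M$ a matrix function satisfying \eqref{eq:ell}. Let $L$ be associated with the form $\ga(u,\phi)=\sk{M\sD u}{\sD\phi}$. Fix $\vartheta$ with $\pi/2<\vartheta<\pi-\arccos(\lambda/\Lambda)$, and put $\Sigma=\{\zeta\neq0\,;\,|\arg\zeta|\leq\vartheta\}$. With constants depending only on $\lambda,\Lambda,\vartheta$,
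\begin{equation}\label{eq:coer}
|\zeta|\,\|\phi\|^2+\|\sD\phi\|^2\lesssim\big|\zeta\|\phi\|^2+\ga(\phi,\phi)\big|,\qquad\zeta\in\Sigma.
\end{equation}
Thus $\|(\zeta+L)^{-1}\|\lesssim|\zeta|^{-1}$ and $\|\sD(\zeta+L)^{-1}\|\lesssim|\zeta|^{-1/2}$. Moreover, $e^{-tL}$ is the integral of $(2\pi i)^{-1}e^{t\zeta}(\zeta+L)^{-1}$ over the boundary of $\Sigma\cap\{|\zeta|\geq1/t\}$. It follows that
\begin{equation}\label{eq:grad}
\|\sD e^{-tL}\|\lesssim t^{-1/2}.
\end{equation}

The same formula and dominated convergence give the following principle. Let $(L_n,\sD_n)$ and $(L,\sD)$ be as above with common $\lambda,\Lambda$, where $L$ may act on a closed subspace containing $f$. If
\begin{equation}\label{eq:resconv}
(\zeta+L_n)^{-1}f\to(\zeta+L)^{-1}f,\qquad\sD_n(\zeta+L_n)^{-1}f\to\sD(\zeta+L)^{-1}f,\qquad\forall\zeta\in\Sigma,
\end{equation}
then $e^{-tL_n}f\to e^{-tL}f$ and $\sD_ne^{-tL_n}f\to\sD e^{-tL}f$ in $L^2$ for every $t>0$. By Fatou's lemma, applied first in space and then in time, an inequality of the form \eqref{eq:emb} passes to such limits.

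\subsection{Thin domains}
Write the points of $\R^d$ as $(s,z,y)\in\R\times\R^{d-2}\times\R$. Let $M$ be a constant elliptic matrix. Since $M_{dd}\neq0$, every $\xi\in\C^{d-1}$ has a unique extension $E_M\xi=(\xi,\xi_d)\in\C^d$ for which the last coordinate of $ME_M\xi$ vanishes. Define $\widehat M$ by
\[
ME_M\xi=(\widehat M\xi,0).
\]
Then $\sk{\widehat M\xi}{\eta}=\sk{ME_M\xi}{E_M\eta}$, so $\widehat M$ is elliptic.

Let $J$ be a bounded open interval, $m:\overline J\to(0,\infty)$ a Lipschitz function and $k\in\R^{d-2}$. Put $\sD\psi=E_M(\psi',ik\psi)$ for $\psi\in H^1(J)$. Let $L_{M,k}$ be the operator on $L^2(m)=L^2(J,m\wrt s)$ associated with the form $\int_J\sk{M\sD\psi}{\sD\phi}\,m\wrt s$, and let $S_t^{M,k}=\exp(-tL_{M,k})$. Write
\begin{equation}\label{eq:ode}
(F_1,F_2)=\widehat M(\psi',ik\psi)\in\C\times\C^{d-2},\qquad\cL\psi=-m^{-1}(mF_1)'-ik\cdot F_2.
\end{equation}
The domain of $L_{M,k}$ consists of those $\psi\in H^2(J)$ for which $F_1$ vanishes at both endpoints, and there $L_{M,k}\psi=\cL\psi$.

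\begin{lemma}\label{l:thin}
Let $A,B,C$ be constant elliptic matrices such that $K(\bA,G)\leq K$ for every bounded open $G\subset\R^d$. Then for all $J,m$ as above, all $k_1,k_2,k_3\in\R^{d-2}$ and all $f,g,h\in L^\infty(J)$,
\[
|k_1||k_2|\int_0^\infty\!\!\int_J|S_t^{A,k_1}f|\,|S_t^{B,k_2}g|\,|S_t^{C,k_3}h|\,m\wrt s\wrt t\leq K\|f\|_{L^p(m)}\|g\|_{L^q(m)}\|h\|_{L^r(m)}.
\]
\end{lemma}

\begin{proof}
Let $Q=(0,1)^{d-2}$ and
\[
G=\{(s,z,y)\,;\,s\in J,\ z\in Q,\ 0<y<m(s)\},\qquad G_n=\{(s,nz,y/n)\,;\,(s,z,y)\in G\}.
\]
We view functions on $J$ as functions on $G$; this embeds each $L^a(m)$ isometrically in $L^a(G)$.

Fix $M$ and $k$. To a function $\phi$ on $G$ assign the function $\phi^\sharp(s,nz,y/n)=e^{ink\cdot z}\phi(s,z,y)$ on $G_n$. Then $\nabla\phi^\sharp=(\sD_n\phi)^\sharp$, where
\[
\sD_n\phi=(\partial_s\phi,\ ik\phi+n^{-1}\nabla_z\phi,\ n\,\partial_y\phi).
\]
So the Neumann operator on $G_n$ corresponds to the operator $L_n$ of the form $\ga_n(u,\phi)=\int_G\sk{M\sD_nu}{\sD_n\phi}$ on $H^1(G)$. The Jacobian is constant and cancels in \eqref{eq:emb}. Hence \eqref{eq:emb} holds on $G$, with constant $K$, for the operators $L_n,\sD_n$ attached to $(A,k_1)$, $(B,k_2)$ and $(C,k_3)$. Since $|\sD\psi|\geq|k||\psi|$, it only remains to verify \eqref{eq:resconv} with $L=L_{M,k}$.

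Fix $\zeta\in\Sigma$ and let $\psi=(\zeta+L_{M,k})^{-1}f$. Then $\sD\psi=(\psi',ik\psi,\psi_1)$ with $\psi_1\in H^1(J)$, and $M\sD\psi=(F_1,F_2,0)$. Put $v_n=\psi+n^{-1}y\psi_1\in H^1(G)$. In $L^2(G)$ we have
\begin{equation}\label{eq:corr}
v_n=\psi+O(1/n),\qquad\sD_nv_n=\sD\psi+O(1/n).
\end{equation}
For $\phi\in H^1(G)$ let $\|\phi\|_{(n)}=\|\phi\|_2+\|\sD_n\phi\|_2$ and
\[
R_n(\phi)=\int_G(\zeta v_n-f)\bar\phi+\ga_n(v_n,\phi).
\]
By \eqref{eq:corr} and the equation $\zeta\psi+\cL\psi=f$,
\[
R_n(\phi)=\int_G\big(m^{-1}(mF_1)'\bar\phi+F_1\partial_s\bar\phi\big)+\frac1n\int_GF_2\cdot\nabla_z\bar\phi+O(1/n)\|\phi\|_{(n)}.
\]

In the first integral substitute $y=m(s)\tau$ and integrate by parts in $s$. As $F_1$ vanishes at the endpoints, the integral equals $-\int_GF_1(m'/m)\,y\,\partial_y\bar\phi$. This is $O(1/n)\|\phi\|_{(n)}$.

For any $\chi\in C_c^\infty(Q)$, the second term equals
\[
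\frac1n\int_G(1-\chi(z))F_2\cdot\nabla_z\bar\phi-\frac1n\int_G(F_2\cdot\nabla\chi(z))\,\bar\phi.
\]
Since $n^{-1}\|\nabla_z\phi\|_2\leq(1+|k|)\|\phi\|_{(n)}$, its modulus is at most a fixed multiple of
\[
\big(\|1-\chi\|_{L^2(Q)}+n^{-1}\|\nabla\chi\|_{L^2(Q)}\big)\|\phi\|_{(n)}.
\]
As $\chi$ is arbitrary, $|R_n(\phi)|\leq\e_n\|\phi\|_{(n)}$ for all $\phi$, where $\e_n\to0$.

Take $\phi=v_n-(\zeta+L_n)^{-1}f$. Then $R_n(\phi)=\zeta\|\phi\|_2^2+\ga_n(\phi,\phi)$, so $\|\phi\|_{(n)}\to0$ by \eqref{eq:coer}. Together with \eqref{eq:corr}, this gives \eqref{eq:resconv}.
\end{proof}

\subsection{Constant matrices}

\begin{proposition}\label{p:const}
Let $d\geq3$ and let $A,B,C$ be constant elliptic matrices satisfying \eqref{eq:neg}. Then the supremum of $K(\bA,G)$ over bounded open sets $G\subset\R^d$ is infinite.
\end{proposition}

\begin{proof}
Suppose that the supremum $K$ is finite. Neither this assumption nor \eqref{eq:neg} is affected by orthogonal changes of variables. Let $(M,a)$ be one of the pairs $(A,p)$, $(B,q)$, $(C,r)$ with $\Delta_a(M)<0$. Then $a\neq2$; put $\sigma=\operatorname{sign}(a-2)$.

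\smallskip
\emph{Step 1: An exponential solution.}
By continuity there are $b$ strictly between $2$ and $a$, and $\tilde\xi\in\C^d$, with $\Re\sk{M\tilde\xi}{\cI_b\tilde\xi}<0$. Since $d\geq3$, we may take the last coordinate axis orthogonal to both $\Re(M\tilde\xi)$ and $\Im(M\tilde\xi)$. Then $\tilde\xi=E_M\xi$ for some $\xi\in\C^{d-1}$, and
\begin{equation}\label{eq:bad}
\Re\sk{\widehat M\xi}{\cI_b\xi}<0.
\end{equation}
This condition is open in $\xi$, so we may assume that $\Re\xi$ and $\Im\xi$ are linearly independent. After an orthogonal change of the first $d-1$ variables and a dilation of $\xi$, we have
\[
\xi=(\gamma,ik),\qquad\Re\gamma=\sigma/b,\qquad k\in\R^{d-2}\setminus\{0\}.
\]
For both values of $\sigma$,
\begin{equation}\label{eq:gamma}
\sigma/a<\Re\gamma<\sigma/2.
\end{equation}

Consider the quadratic polynomial $P(\tau)=\sk{\widehat M(\tau,ik)}{(\sigma-\bar\tau,ik)}$. On an interval where $m'/m=-\sigma$, formula \eqref{eq:ode} gives $\cL e^{\tau s}=P(\tau)e^{\tau s}$. Since $(b/2)\cI_b\xi=(\sigma-\bar\gamma,ik)$, it follows from \eqref{eq:bad} that
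\[
\zeta:=-P(\gamma)\qquad\text{satisfies}\qquad\Re\zeta>0.
\]
On the line $\Re\tau=\sigma/2$ we have $\sigma-\bar\tau=\tau$, and thus $\Re P\geq0$. So $P+\zeta+\mu$ has no zero on this line for any $\mu\geq0$. As $\mu\to\infty$, its zeros are $\pm(\mu/\widehat M_{11})^{1/2}+O(1)$. They lie on opposite sides of the line, because $\Re\widehat M_{11}>0$. By continuity the same is true for $\mu=0$. Hence the zeros of $P+\zeta$ are $\gamma$ and a number $\tilde\gamma$ with $\Re\tilde\gamma>\Re\gamma$.

\smallskip
\emph{Step 2: The weight.}
Let $\ell\geq2$ be large. From now on $c$ and all implied constants are independent of $\ell$. Put $J=(-\ell-\ell^2,0)$ and
\[
m(s)=\begin{cases}e^{s},&-\ell\leq s\leq0,\\ e^{-\ell-\sigma(s+\ell)},&-\ell-\ell^2\leq s\leq-\ell.\end{cases}
\]
The first piece is the reservoir and the second is the horn. Let $J_0=(-1,0)$, and let $J_1$ be the leftmost unit subinterval of $J$.

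\smallskip
\emph{Step 3: A small datum with a large effect on $J_0$.}
Let $\psi\in W^{2,\infty}(J)$ solve the initial value problem
\[
\zeta\psi+\cL\psi=0,\qquad\psi(0)=1,\qquad F_1(0)=0.
\]
Its restriction to $J_0$ does not depend on $\ell$, and so neither does $c_0=\int_{J_0}|\psi|\,m>0$. Since $|m'/m|=1$, Gronwall's inequality gives $|\psi(-\ell)|+|\psi'(-\ell)|\leq e^{c\ell}$. For $s\leq-\ell$, the function $\psi$ is therefore a combination of $e^{\gamma(s+\ell)}$ and $e^{\tilde\gamma(s+\ell)}$ with coefficients bounded by $e^{c\ell}$. As $\Re\tilde\gamma>\Re\gamma$,
\[
|\psi|+|\psi'|\leq e^{c\ell-\ell^2\Re\gamma}\qquad\text{on }J_1.
\]

Let $\chi$ be a translate of a fixed smooth function, equal to $0$ near the left endpoint of $J$ and to $1$ to the right of $J_1$. Then $\chi\psi$ lies in the domain of $L_{M,k}$. The function $\varphi=(\zeta+L_{M,k})(\chi\psi)$ vanishes outside $J_1$ and satisfies $|\varphi|\lesssim|\psi|+|\psi'|$. Since $m\leq e^{\sigma\ell^2}$ on $J_1$,
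\begin{equation}\label{eq:small}
\|\varphi\|_{L^a(m)}\leq e^{c\ell-\delta\ell^2},\qquad\|\varphi\|_{L^2(m)}\leq e^{c\ell^2},
\end{equation}
where $\delta=\Re\gamma-\sigma/a>0$ by \eqref{eq:gamma}.

Now $\chi\psi=\int_0^\infty e^{-\zeta t}S_t^{M,k}\varphi\wrt t$. By contractivity, the part of this integral over $t>\ell^3$ has $L^2(m)$ norm at most $e^{c\ell^2-\ell^3\Re\zeta}/\Re\zeta$, which tends to $0$. Thus for large $\ell$,
\begin{equation}\label{eq:large}
\int_0^{\ell^3}\!\!\int_{J_0}|S_t^{M,k}\varphi|\,m\wrt s\wrt t\geq c_0/2.
\end{equation}

\smallskip
\emph{Step 4: The other two semigroups.}
Let $M'$ be either of the other two matrices. Put $k_\ell=e^{-\ell/2}k$ and $\eta(s)=\min\{(s+\ell)_+,1\}$. Every Lebesgue norm of $\eta$ with respect to $m\wrt s$ is at most $1$. Let $\sD$ correspond to $(M',k_\ell)$. With norms taken in $L^2(m)$,
\[
\|\sD\eta\|^2\lesssim\|\eta'\|^2+|k_\ell|^2\|\eta\|^2\lesssim e^{-\ell}.
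\]
The function $v(t)=S_t^{M',k_\ell}\eta-\eta$ satisfies
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|^2=-\Re\sk{M'\sD(v+\eta)}{\sD v}\leq-\lambda(M')\|\sD v\|^2+\Lambda(M')\|\sD\eta\|\|\sD v\|\lesssim e^{-\ell}.
\]
Hence $\|v(t)\|^2\lesssim te^{-\ell}$. On $J_0$ we have $\eta=1$ and $m\geq1/e$, so $\|\partial_sv(t)\|_{L^2(J_0)}\lesssim t^{-1/2}$ by \eqref{eq:grad}. Therefore
\[
\|v(t)\|_{L^\infty(J_0)}^2\leq\|v(t)\|_{L^2(J_0)}^2+2\|v(t)\|_{L^2(J_0)}\|\partial_sv(t)\|_{L^2(J_0)}\lesssim te^{-\ell}+e^{-\ell/2}.
\]
For large $\ell$ we conclude that
\begin{equation}\label{eq:trap}
|S_t^{M',k_\ell}\eta|\geq1/2\qquad\text{on }J_0,\quad0<t\leq\ell^3.
\end{equation}

\smallskip
\emph{Step 5: Conclusion.}
Apply Lemma~\ref{l:thin} with the function $\varphi$ and the frequency $k$ in the position of $M$, and with $\eta$ and $k_\ell$ in the other two positions. In every case $|k_1||k_2|\geq|k|^2e^{-\ell}$. By \eqref{eq:small}, \eqref{eq:large} and \eqref{eq:trap},
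\[
\frac{c_0}8\,|k|^2e^{-\ell}\leq Ke^{c\ell-\delta\ell^2}.
\]
This is false for large $\ell$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:nec}}
Let $x_0\in\Omega_0$ be a Lebesgue point of $A,B,C$ at which \eqref{eq:ell} holds for all three. We claim that for every bounded open $G$,
\begin{equation}\label{eq:freeze}
K(\bA(x_0),G)\leq\liminf_{\e\to0}K(\bA,x_0+\e G).
\end{equation}
By parabolic scaling, $K(\bA,x_0+\e G)=K(\bA_\e,G)$, where $\bA_\e(x)=\bA(x_0+\e x)$. For $\zeta\in\Sigma$, $f\in L^2(G)$ and small $\e\geq0$, put $u_\e=(\zeta+L_{A_\e})^{-1}f$. Subtract the equations for $u_\e$ and $u_0$, test with $u_\e-u_0$, and use \eqref{eq:coer}. With a constant depending on $\zeta$, this gives
\[
\|u_\e-u_0\|_{H^1(G)}\lesssim\|(A_\e-A(x_0))\nabla u_0\|_{L^2(G)}.
\]
The right-hand side tends to $0$, because $A_\e\to A(x_0)$ boundedly and in measure on $G$. The same holds for $B$ and $C$, so \eqref{eq:freeze} follows from Section~\ref{s:res}.

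By \eqref{eq:neg}, the points $x_0$ as above for which the constant triple $\bA(x_0)$ satisfies \eqref{eq:neg} form a set of positive measure. Choose such points $x_1,x_2,\dots$ that are centres of pairwise disjoint balls contained in $\Omega_0$. By Proposition~\ref{p:const} and \eqref{eq:freeze}, the $j$-th ball contains an open set $\Omega_j$ with $K(\bA,\Omega_j)>j$. The Neumann semigroups on $\Omega=\bigcup_j\Omega_j$ are the direct sums of those on the sets $\Omega_j$. Hence $K(\bA,\Omega)=\infty$.\qed

\section{More about the constants and the boundary conditions}\label{s:ex}

\subsection{Proof of Proposition \ref{p:rate}}
Complex multiples of the Laplacian in high dimension were already used in \cite{CD1} to test the bilinear embedding. Write $(p_1,p_2,p_3)=(p,q,r)$ and denote the matrices by $z_jI$, where $z_j=e^{i\phi_j}$. For $\alpha\in\C$,
\begin{equation}\label{eq:scalar}
\Re\big(z_j\alpha\,\overline{\cI_{p_j}\alpha}\big)=|\alpha|^2\cos\phi_j+(1-2/p_j)\Re(z_j\alpha^2).
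\end{equation}
Thus $\cos\phi_j=|1-2/p_j|+\e$. For small $\e$ the angles $\phi_j$ stay in a compact subset of $(0,\pi/2)$, and the upper bound follows from \eqref{eq:K}.

For the lower bound choose $\alpha_j$ with $\Re\alpha_j=1/p_j$, with argument $-\phi_j/2$ if $p_j<2$ and $(\pi-\phi_j)/2$ if $p_j>2$. Then $|\alpha_j|$ is bounded above and below independently of $\e$. Since $(p_j/2)\overline{\cI_{p_j}\alpha_j}=1-\alpha_j$, formula \eqref{eq:scalar} gives
\[
\theta:=\sum_j\Re\big(z_j\alpha_j(1-\alpha_j)\big)=\frac\e2\sum_jp_j|\alpha_j|^2.
\]

Take $f_j(x)=e^{-\alpha_j|x|^2/4}$, so that $\prod_j\|f_j\|_{p_j}=(4\pi)^{d/2}$. At time $t$ the function $f_j$ has evolved into $(1+z_j\alpha_jt)^{-d/2}e^{-\alpha_j(t)|x|^2/4}$, where $\alpha_j(t)=\alpha_j/(1+z_j\alpha_jt)$. With $b(t)=\sum_j\Re\alpha_j(t)$, a Gaussian integration yields
\[
K(\bA,\R^d)\geq\int_0^\infty\frac{d\,|\alpha_1(t)\alpha_2(t)|}{2b(t)}\Big(b(t)\prod_j|1+z_j\alpha_jt|\Big)^{-d/2}\wrt t.
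\]
The expression in large parentheses is $1+\theta t+O(t^2)$ as $t\to0$. Substitute $t=\tau/d$ and apply Fatou's lemma:
\[
\liminf_{d\to\infty}K(\bA,\R^d)\geq\frac{|\alpha_1\alpha_2|}2\int_0^\infty e^{-\theta\tau/2}\wrt\tau.
\]
The right-hand side is comparable to $1/\e$ for $\e>0$ and is infinite for $\e=0$.\qed

\subsection{Incompatible boundary conditions}\label{s:bc}
Without compatibility there is no bound in \eqref{eq:emb} that is independent of $\Omega$, even for real matrices. We use the following known fact (see \cite[Chapter 6]{A} and \cite[Section 1]{AHM}). There are $d\geq2$, a real $A\in\cA(\R^d)$ and $p\in(2,\infty)$ such that
\[
\mathcal Gf=\Big(\int_0^\infty|\nabla T_t^Af|^2\wrt t\Big)^{1/2}
\]
is not bounded on $L^p(\R^d)$.

Let $\Omega_j$ be the union of all open dyadic cubes of side $2^{-j}$. Take $\oU=\oV$ of type (c) with $\Gamma=\emptyset$, and take $\oW=H^1(\Omega_j)$. The complement of $\Omega_j$ is a null set, so $\oU$ is identified with $H^1(\R^d)$ and $T_t^{A,\oU}$ is the semigroup on $\R^d$. If $h$ is a finite linear combination of indicator functions of the cubes, then $h\in\oW$ and $\nabla h=0$, so $T_t^{I,\oW}h=h$.

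Now let $B=A$, $C=I$, $q=p$, $r=(p/2)'$ and $g=f$. If \eqref{eq:emb} held with $K$ independent of $j$, we would have
\[
\int_{\R^d}(\mathcal Gf)^2|h|\leq K\|f\|_p^2\|h\|_r
\]
for all dyadic step functions $h$. By Fatou's lemma this would extend to all $h\in L^r$, and $\mathcal G$ would be bounded on $L^p(\R^d)$, a contradiction.

\begin{thebibliography}{99}

\bibitem{A} P. Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. 186 (2007), no. 871.

\bibitem{AHM} P. Auscher, S. Hofmann, J. M. Martell, \emph{Vertical versus conical square functions}, Trans. Amer. Math. Soc. 364 (2012), 5469--5489.

\bibitem{CD1} A. Carbonaro, O. Dragi\v{c}evi\'c, \emph{Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients}, J. Eur. Math. Soc. 22 (2020), 3175--3221.

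\bibitem{CD2} A. Carbonaro, O. Dragi\v{c}evi\'c, \emph{Bilinear embedding for divergence-form operators with complex coefficients on irregular domains}, Calc. Var. Partial Differential Equations 59 (2020), Paper 104.

\bibitem{CDKS} A. Carbonaro, O. Dragi\v{c}evi\'c, V. Kova\v{c}, K. A. \v{S}kreb, \emph{Trilinear embedding for divergence-form operators with complex coefficients}, Adv. Math. 431 (2023), 109239. Numbering as in arXiv:2101.11694.

\bibitem{CM} A. Cialdea, V. Maz'ya, \emph{Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients}, J. Math. Pures Appl. 84 (2005), 1067--1100.

\bibitem{DS} E. B. Davies, B. Simon, \emph{Spectral properties of Neumann Laplacian of horns}, Geom. Funct. Anal. 2 (1992), 105--117.

\bibitem{DP} M. Dindo\v{s}, J. Pipher, \emph{Regularity theory for solutions to second order elliptic operators with complex coefficients and the $L^p$ Dirichlet problem}, Adv. Math. 341 (2019), 255--298.

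\bibitem{E} M. Egert, \emph{On $p$-elliptic divergence form operators and holomorphic semigroups}, J. Evol. Equ. 20 (2020), 705--724.

\bibitem{KS} V. Kova\v{c}, K. A. \v{S}kreb, \emph{Bellman functions and $L^p$ estimates for paraproducts}, Probab. Math. Statist. 38 (2018), 459--479.

\bibitem{Ku} P. C. Kunstmann, \emph{$L_p$-spectral properties of the Neumann Laplacian on horns, comets and stars}, Math. Z. 242 (2002), 183--201.

\bibitem{MP} L. L. Morelato, A. Poggio, \emph{Bilinear embedding for divergence-form operators with first-order terms and negative potentials}, arXiv:2605.14699.

\bibitem{NT} F. Nazarov, S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz 8 (1996), no. 5, 32--162.

\bibitem{Os} A. Os\k{e}kowski, \emph{Sharp Martingale and Semimartingale Inequalities}, Birkh\"auser, 2012.

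\bibitem{O} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{P} A. Poggio, \emph{Bilinear embedding for divergence-form operators with negative potentials}, arXiv:2510.05714.

\bibitem{S} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
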